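\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathrm E}
\newcommand{\Pb}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Absolute continuity of random power series\\ with stationary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_n\}_{n\ge1}$ be a stationary ergodic sequence of digits with entropy $h$. We prove that $\sum_{n\ge1}X_n\lambda^n$ has an absolutely continuous distribution for every $\lambda\in(e^{-h},1)$ outside a set of Hausdorff dimension zero. No mixing or transversality is assumed, and below $e^{-h}$ the distribution is singular. This determines the Lebesgue decomposition for every stationary sequence of digits, outside a zero-dimensional set of parameters. The exceptional set has to depend on the process: it can be residual and contain any prescribed countable set. The theorem extends to analytic families of self-similar systems on the line with unequal contraction ratios.
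\end{abstract}

\section{Introduction}

Fix an integer $q\ge2$ and a stationary process $\{X_n\}_{n\ge1}$ of digits in $\{0,\ldots,q-1\}$. For $0<\lambda<1$, let $\nu_\lambda$ be the distribution of
\begin{equation}\label{e:X}
X(\lambda):=\sum_{n=1}^\infty X_n\lambda^n .
\end{equation}
Cornean, Herbst, M\o ller, St\o ttrup and S\o rensen \cite{CHMSS} described the Lebesgue decomposition of $\nu_{1/q}$. They asked, for binary digits, when $\nu_\lambda$ is absolutely continuous and when it is singular if $1/\lambda$ is not an integer. We answer this for every stationary process and all $\lambda$ outside a set of Hausdorff dimension zero.

The answer is given by entropy. For a word $w$ of length $|w|=n$, write $\mu[w]:=\Pb(X_1\ldots X_n=w)$. By the Shannon--McMillan--Breiman theorem \cite{Gray}, the limit
\begin{equation}\label{e:H}
H:=-\lim_{n\to\infty}\frac1n\log\mu[X_1\ldots X_n]
\end{equation}
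exists almost surely and equals the entropy of the ergodic component of the process. For an ergodic process it is a constant, denoted by $h$.

\subsection{Background}

For independent fair binary digits, $\nu_\lambda$ is a Bernoulli convolution. Erd\H os \cite{E39} showed that it is singular when $1/\lambda\in(1,2)$ is a Pisot number, and the preprint \cite{OA2} reports further singular parameters. Solomyak \cite{So} proved absolute continuity for almost every $\lambda\in(1/2,1)$. Building on Hochman \cite{Ho}, Shmerkin \cite{Sh14} reduced the exceptional set to one of Hausdorff dimension zero. Still for independent digits, zero-dimensional exceptional sets were obtained for families of similarities with a common contraction ratio \cite{ShSo}, and with unequal ratios that do not depend on the parameter \cite{KO}. For unequal varying ratios, \cite{SSS} gives an almost everywhere result. The proofs in \cite{Sh14,ShSo,KO,SSS} write the measure, or pieces of it, as the convolution of a measure of dimension one and a measure with power Fourier decay.

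Dependent digits give no such convolution. The transversality method does not need one. It gives absolute continuity for ergodic digits and almost every $\lambda>e^{-h}$ in the interval of transversality, which for binary digits ends near $0.668$; see \cite{SSU,PS,BSSS}. The dimension of $\nu_\lambda$ is better understood. Jordan and Rapaport \cite{JR} deduced from Shmerkin's theorem on $L^q$ dimensions \cite{Sh19} that it equals $\min\{1,h/\log(1/\lambda)\}$ for all ergodic processes at once, whenever $\lambda$ satisfies an exponential separation condition. This condition fails only on a zero-dimensional set. See \cite{BSS} for other simultaneous dimension results, and \cite{KK,OA1} for the recent solution of the exact overlaps conjecture, which concerns independent digits. Dimension one, however, does not imply absolute continuity.

\subsection{Our results}

Theorem~\ref{t:main} extends the theorem of \cite{Sh14} from independent digits to all ergodic digits, at the sharp threshold $e^{-h}$. Theorem~\ref{t:sharp} shows that, in contrast to the dimension formula, no parameter is good for all processes. Theorem~\ref{t:dec} gives the Lebesgue decomposition without ergodicity. Theorem~\ref{t:main} is a case of Theorem~\ref{t:gen}, which treats analytic families of similarities.

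As in \cite{JR}, we dominate the law of the first $n$ digits by laws with independent blocks, at a cost $e^{\eps n}$. Domination destroys the cancellation on which Fourier decay depends, so it is of no direct use at a single parameter. We first average over the parameter, with respect to an arbitrary Frostman measure, and dominate afterwards. What is then needed is that high-frequency functions of the series at two different parameters are nearly uncorrelated. This is Proposition~\ref{p:decor}, the main step. Its exponential rate must not depend on the block length, and this uniformity comes from a flattening estimate for the pair $(X(\lambda),X'(\lambda))$ (Proposition~\ref{p:flat}). The only deep result that we quote is Shmerkin's $L^q$ theorem.

The statements are collected in Section~\ref{s:main} and proved in Section~\ref{s:proofs}.

\subsection{Future work}

Our method does not identify the exceptional parameters of a given process, and it does not decide the critical case $\lambda=e^{-h}$. It would be interesting to know whether a quantitative mixing condition excludes the behaviour in Theorem~\ref{t:sharp}, and whether Theorem~\ref{t:gen} holds for non-linear contractions.

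\section{Main results}\label{s:main}

\subsection{Characterization of absolute continuity by entropy}

\begin{theorem}\label{t:main}
Let $\{X_n\}_{n\ge1}$ be stationary and ergodic with entropy $h$.
\begin{enumerate}
\item[\rm(I)] If $\lambda<e^{-h}$, then $\nu_\lambda$ is singular.
\item[\rm(II)] The set of $\lambda\in(e^{-h},1)$ for which $\nu_\lambda$ is not absolutely continuous has Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

Part (I) is standard and is included for comparison. The next theorem limits what more can be said about the set in (II).

\begin{theorem}\label{t:sharp}
Let $S\subset(0,1)$ be countable and let $h_0<\log2$. There is a stationary ergodic process with values in $\{0,1\}$ and entropy greater than $h_0$ such that $\nu_\lambda$ is singular for every $\lambda$ in a dense $G_\delta$ subset of $(0,1)$ containing $S$.
\end{theorem}

\begin{remark}
Thus the set in Theorem~\ref{t:main}(II) can be uncountable, and even of packing dimension one, and it cannot be chosen independently of the process. Neither an arithmetic condition on $\lambda$ nor transversality prevents this.
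\end{remark}

\subsection{The Lebesgue decomposition under stationarity}

Let $\mathrm{Per}$ be the event that, for some $m\ge1$, we have $X_{n+m}=X_n$ for all $n\ge1$. On this event $H=0$ almost surely.

\begin{theorem}\label{t:dec}
Let $\{X_n\}_{n\ge1}$ be stationary. For all $\lambda\in(0,1)$ outside a set of Hausdorff dimension zero, the following statements hold.
\begin{enumerate}
\item[\rm(I)] The absolutely continuous part of $\nu_\lambda$ is $\Pb(X(\lambda)\in\cdot\,,\ H>\log(1/\lambda))$.
\item[\rm(II)] The discrete part is $\Pb(X(\lambda)\in\cdot\,,\ \mathrm{Per})$.
\item[\rm(III)] The singular continuous part is $\Pb(X(\lambda)\in\cdot\,,\ H<\log(1/\lambda),\ \mathrm{Per}^c)$.
\end{enumerate}
\end{theorem}

The periodic sequences in (II) play the role of the cycles in \cite{CHMSS}.

\subsection{Analytic families of similarities}\label{s:fam}

Let $\A$ be a finite alphabet and $I$ an open interval. For $a\in\A$, let $r_a,b_a\colon I\to\R$ be real analytic with $0<|r_a|<1$. They define similarities $x\mapsto r_a(t)x+b_a(t)$. For a word $w$ put
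\[
r_w:=\prod_n r_{w_n},\qquad b_w:=\sum_n r_{w_1}\cdots r_{w_{n-1}}b_{w_n},
\]
so that $b_{wv}=b_w+r_wb_v$. The second formula also defines an analytic function when $w$ is infinite. Given a stationary ergodic process in $\A$ with entropy $h$, put
\[
X(t):=b_{X_1X_2\ldots}(t),\qquad \chi(t):=-\Ex\log|r_{X_1}(t)|,
\]
and let $\nu_t$ be the distribution of $X(t)$. The choice $r_a(t)=t$, $b_a(t)=at$ gives \eqref{e:X}.

We call $t$ \emph{separated} if there is $c>0$ such that, for infinitely many $n$,
\[
|b_u(t)-b_v(t)|\ge c^n\quad\text{for all distinct }u,v\in\A^n\text{ with }r_u(t)=r_v(t).
\]
This is the exponential separation of \cite{Ho,Sh19}. Extend the process to all $n\in\mathbb Z$, let $\F_n$ be generated by $\{X_j\}_{j\le n}$, and call $\F_0$ the past. We call the process \emph{flat} if, for almost every past, the conditional distribution of the function $t\mapsto X(t)$ is carried by an affine line in the vector space of analytic functions on $I$. In that case the parameter only translates and rescales the conditional distributions.

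\begin{theorem}\label{t:gen}
Let $\mathcal N$ be the set of $t\in I$ such that $\chi(t)<h$ and $\nu_t$ is not absolutely continuous.
\begin{enumerate}
\item[\rm(I)] If the process is not flat, then the separated parameters in $\mathcal N$ form a set of Hausdorff dimension zero.
\item[\rm(II)] If $b_x\not\equiv b_y$ for all distinct $x,y\in\A^{\mathbb N}$, then $\mathcal N$ has Hausdorff dimension zero for every stationary ergodic process.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in (II) is the non-degeneracy condition under which Hochman \cite[Theorem 1.8]{Ho} computed the dimension for independent digits. The theorem allows unequal ratios that vary with $t$, a case left open in \cite{KO}.
\end{remark}

Part (I) also applies to numbers with stationary digits in an integer base.

\begin{corollary}\label{c:sum}
Let $Y=\sum_nY_nq^{-n}$ and $\tilde Y=\sum_n\tilde Y_nq^{-n}$, where $\{(Y_n,\tilde Y_n)\}_{n\ge1}$ is a stationary ergodic process in $\{0,\ldots,q-1\}^2$ with entropy greater than $\log q$. Then $Y+t\tilde Y$ has an absolutely continuous distribution for all $t\in\R$ outside a set of Hausdorff dimension zero.
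\end{corollary}

\section{Proofs and further results}\label{s:proofs}

Sections~\ref{s:prelim}--\ref{s:end} prove Theorem~\ref{t:gen}(I), in the setting of Section~\ref{s:fam}. The other results are proved in Sections~\ref{s:rest} and~\ref{s:sharp}.

\subsection{Preliminary lemmas}\label{s:prelim}

For a measure $\theta$ on $\R^d$, $d\in\{1,2\}$, write $\hat\theta(\eta):=\int e^{i\eta\cdot x}\dd\theta(x)$. If $\theta$ is finite and positive, put
\[
\En(\theta,R):=R^d\,(\theta\times\theta)\{(x,y):|x-y|\le1/R\}.
\]
Fix a smooth even $\psi\ge0$ supported in the unit ball, with $\hat\psi\ge0$ everywhere and $\hat\psi\ge1$ on the unit ball.

\begin{lemma}\label{l:energy}
If $\theta'$ is a complex measure with $|\theta'|\le\theta$, and $K\ge1$, then
\[
\int_{|\eta|\le KR}|\hat{\theta'}|^2\dd\eta\le CK^d\En(\theta,R),\qquad
\En(\theta,R)\le C\int_{|\eta|\le R}|\hat\theta|^2\dd\eta,
\]
where $C$ is an absolute constant.
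\end{lemma}

\begin{proof}
Fourier inversion gives
\[
\int|\hat{\theta'}(\eta)|^2\hat\psi(\eta/R)\dd\eta=(2\pi R)^d\iint\psi(R(x-y))\dd\theta'(x)\dd\overline{\theta'}(y).
\]
For the first bound, use this with $KR$ in place of $R$. For the second, take $\theta'=\theta$ and exchange the roles of $\psi$ and $\hat\psi$.
\end{proof}

\begin{lemma}[Shmerkin]\label{l:Sh}
Let $t$ be separated, and let $(p_w)_{w\in\A^m}$ be a probability vector with $0<p_w\le|r_w(t)|$. Let $\theta$ be the distribution of $b_{W_1W_2\ldots}(t)$, where the words $W_j$ are independent with distribution $p$. For each $\eps\in(0,1)$ there is $K$ such that $\theta(B)\le K|B|^{1-\eps}$ for all intervals $B$.
\end{lemma}

\begin{proof}
The similarities indexed by $\A^m$ are again exponentially separated \cite[Lemma 2.2]{JR}. By \cite[Theorem 6.6]{Sh19}, for $s>1$ the $L^s$ dimension of $\theta$ is $\min\{1,\tau/(s-1)\}$, where $\sum_wp_w^s|r_w(t)|^{-\tau}=1$. Our hypothesis gives $\tau\ge s-1$, so this dimension is one. By \cite[Lemma 1.7]{Sh19}, a measure of $L^s$ dimension greater than $a$ gives mass at most $\varrho^{(1-1/s)a}$ to every ball of sufficiently small radius $\varrho$. Take $s$ large and $a$ close to one.
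\end{proof}

\begin{lemma}\label{l:pure}
For an ergodic process, each $\nu_t$ is either singular or absolutely continuous. The parameters for which it is singular form a $G_\delta$ set.
\end{lemma}

\begin{proof}
Suppose that $\nu_t(B)>0$ for a Lebesgue null Borel set $B$. Let $B'$ be the union of the images of $B$ under the countable group generated by the similarities. Then $B'$ is null, and the event $\{X(t)\in B'\}$ is shift invariant, so it has probability one. Next, $\nu_t$ is singular if and only if for every $n$ some open set $O$ satisfies $|O|<1/n$ and $\nu_t(O)>1-1/n$. For each $n$ this is an open condition on $t$.
\end{proof}

\subsection{Flattening for the series and its derivative}\label{s:flat}

Fix $t_0\in I$, write $\chi:=\chi(t_0)$, and put
\[
z_w:=\begin{pmatrix}b_w(t_0)\\ b_w'(t_0)\end{pmatrix},\qquad
A_w:=\begin{pmatrix}r_w(t_0)&0\\ r_w'(t_0)&r_w(t_0)\end{pmatrix},\qquad
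Z_n:=z_{X_{n+1}X_{n+2}\ldots}.
\]
In Sections~\ref{s:flat}--\ref{s:end}, constants denoted by $C$ or implied by $O(\cdot)$ depend only on the family, the process and $t_0$. The vectors $z_w$ are uniformly bounded, and
\begin{equation}\label{e:A}
z_{wv}=z_w+A_wz_v,\qquad \|A_w^{\pm1}\|\le C(|w|+1)|r_w(t_0)|^{\pm1}.
\end{equation}
Call $t_0$ \emph{regular} if the conditional covariance matrix of $Z_0$ given $\F_0$ is positive definite with positive probability.

\begin{lemma}\label{l:reg}
If the process is not flat and $\sigma$ is a non-atomic probability measure on $I$, then $\sigma$-almost every parameter is regular.
\end{lemma}

\begin{proof}
Take three copies $f_0,f_1,f_2$ of the function $X(\cdot)$, conditionally independent given $\F_0$. Since the process is not flat, $f_1-f_0$ and $f_2-f_0$ are linearly independent with positive probability. Their Wronskian is then a non-zero analytic function, so its zeros form a $\sigma$-null set. By Fubini's theorem, for $\sigma$-almost every $t_0$ the three points $(f_i(t_0),f_i'(t_0))$ are non-collinear with positive probability. Such a $t_0$ is regular.
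\end{proof}

Estimates of the following kind are known for self-similar measures \cite{Ts} and for measures that are not concentrated near hyperplanes at most scales \cite{Kh}. We need a version for arbitrary ergodic digits and the sheared matrices $A_w$, and we prove it directly.

\begin{proposition}\label{p:flat}
Let $t_0$ be regular and $0<\beta<1/10$. There are an integer $s\ge1$ and sets $\mathcal W_k\subset\A^k$ such that the measures $\theta_k:=\sum_{w\in\mathcal W_k}\mu[w]\delta_{z_w}$ have total mass tending to one and satisfy
\[
\En(\theta_k^{*s},e^{\chi k})\le e^{O(\beta)k}\qquad\text{for all large }k.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: conditional characteristic functions.}
Put $\varphi_n(\eta):=\Ex[e^{i\eta\cdot Z_n}\mid\F_n]$. We claim that almost surely
\begin{equation}\label{e:cramer}
|\varphi_0(\eta)|\le1-|\eta|^{-\beta}\qquad\text{for all sufficiently large }|\eta|.
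\end{equation}
Call a time $n$ active if $|\varphi_n(\zeta)|\le1-c|\zeta|^2$ for all $|\zeta|\le c$. Since $Z_0$ is bounded and $t_0$ is regular, we can fix $c>0$ so that time $0$ is active with positive probability. Let $n(\eta)$ be the first active time after $(1+\beta/5)\chi^{-1}\log|\eta|$, and let $\zeta(\eta):=A_{X_1\ldots X_{n(\eta)}}^{\top}\eta$. By the ergodic theorem, the wait for an active time after time $n$ is almost surely $o(n)$, and $|r_{X_1\ldots X_n}(t_0)|=e^{-\chi n+o(n)}$. So \eqref{e:A} gives, almost surely,
\[
|\zeta(\eta)|=|\eta|^{-\beta/5+o(1)}\qquad\text{as }|\eta|\to\infty.
\]
Hence for almost every past and all large $|\eta|$, we have $|\eta|^{-2\beta/5}\le|\zeta(\eta)|\le c$ with conditional probability at least $1/2$. Conditioning at the stopping time $n(\eta)$ gives
\[
|\varphi_0(\eta)|\le\Ex\big[\,|\varphi_{n(\eta)}(\zeta(\eta))|\ \big|\ \F_0\big]\le1-\tfrac c2|\eta|^{-4\beta/5},
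\]
which proves \eqref{e:cramer}.

Call a time $n$ \emph{diffuse} if $|\varphi_n(\eta)|\le1-|\eta|^{-\beta}$ for all $|\eta|\ge R_0$. By \eqref{e:cramer}, we can fix $R_0$ so that time $0$ is diffuse with probability greater than $1-\beta$.

\emph{Step 2: one scale.}
Let $\ell$ be a large integer and $s:=\lceil e^{2\beta\ell}\rceil$. We write $\sum\pm\zeta_i$ for $\zeta_1+\dots+\zeta_s-\zeta_{s+1}-\dots-\zeta_{2s}$. Suppose that $n$ is diffuse, and let the $\zeta_i$ be independent samples from the conditional distribution of $Z_n$ given $\F_n$. By Lemma~\ref{l:energy},
\begin{align}
\Pb\Big(\big|\textstyle\sum\pm\zeta_i\big|\le s\ell^2e^{-\ell}\Big)
&\le Cs^2\ell^4e^{-2\ell}\int_{|\eta|\le e^\ell}|\varphi_n|^{2s}\dd\eta\notag\\
&\le Cs^2\ell^4e^{-2\ell}\big(R_0^2+e^{2\ell}\exp(-2e^{\beta\ell})\big)\le e^{-(2-5\beta)\ell}.\label{e:one}
\end{align}
We fix $\ell$ so large that this holds and that $\ell$ exceeds the constants $C$ below.

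\emph{Step 3: all scales.}
Let $k$ be large and $T:=\lfloor(1-\beta)\chi k\rfloor$. For an integer $j\ge0$, let $\tau_j$ be the first $n\ge0$ with $|r_{X_1\ldots X_n}(t_0)|\le e^{-j}$. At that time this ratio is at least $e^{-j}/C$. Also $\tau_j\le Cj$, and each $n$ equals $\tau_j$ for at most $C$ values of $j$. By the ergodic theorem there is $C_1=O(1)$ such that, with probability tending to one, $\tau_j$ is diffuse for all but $C_1\beta T$ of the $j\le T$. For $0\le u<\ell$, let $G_u$ be the event that
\begin{itemize}
\item $\tau_j$ is diffuse for all but $C_1\beta T/\ell$ of the $j\le T$ with $j\equiv u\pmod\ell$, and
\item $|Z_0-z_{X_1\ldots X_k}|\le e^{-T}$.
\end{itemize}
Then $G:=\bigcup_uG_u$ has probability tending to one. We use the norm
\[
\|\theta\|:=\Big(\int|\hat\theta(\eta)|^{2s}\hat\psi(e^{-T}\eta)\dd\eta\Big)^{1/(2s)}.
\]
Every measure of mass at most one satisfies $\|\theta\|^{2s}\le Ce^{2T}$.

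Fix $u$ and the past. A word of level $j$ is a value of $X_1\ldots X_{\tau_j}$ that has positive conditional probability. For such a word put
\[
\theta^w:=\Pb(Z_0\in\cdot\,,\ G_u\mid\F_0,\ X_1\ldots X_{|w|}=w).
\]
Then $\theta^w=\sum_vp_v\theta^{wv}$, where $wv$ runs over the words of level $j+\ell$ extending $w$ and the $p_v$ are their conditional probabilities. Expand $\|\theta^w\|^{2s}$ as a sum over $(v_1,\ldots,v_{2s})$ with weights $p_{v_1}\cdots p_{v_{2s}}$. By H\"older's inequality, each integral in the sum is at most $\max_v\|\theta^{wv}\|^{2s}$. By Fourier inversion, it vanishes unless there are points $x_i\in\operatorname{supp}\theta^{wv_i}$ with $|\sum\pm x_i|\le e^{-T}$.

Assume that $j\le(1-\beta)T$. Then $\|A_w^{-1}\|e^{-T}\le CTe^{-\beta T}\le e^{-\ell}$. Since $|v_i|\le C\ell$, all points $z_y$ for which $y$ begins with $v_i$ lie within $C\ell e^{-\ell}$ of $z_{v_i}$. So if the integral does not vanish, then any such points $\zeta_1,\ldots,\zeta_{2s}$ satisfy $|\sum\pm\zeta_i|\le Cs\ell e^{-\ell}\le s\ell^2e^{-\ell}$. By \eqref{e:one},
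\[
\|\theta^w\|^{2s}\le\max_v\|\theta^{wv}\|^{2s}\times
\begin{cases}e^{-(2-5\beta)\ell}&\text{if the time $|w|$ is diffuse},\\ 1&\text{otherwise}.\end{cases}
\]
Start from a word $w$ of level $u$ and follow maximizing extensions until the level exceeds $(1-\beta)T$. If the last measure is zero, then $\|\theta^w\|=0$. Otherwise the last word is compatible with $G_u$, so at least $(1-O(\beta))T/\ell-1$ of the steps began at diffuse times. In both cases $\|\theta^w\|^{2s}\le e^{O(\beta)k}$. Average over $w$ and the past, and sum over $u$. By Minkowski's inequality, $\theta:=\sum_u\Pb(Z_0\in\cdot\,,G_u)$ satisfies $\|\theta\|^{2s}\le\ell^{2s}e^{O(\beta)k}$.

Let $\mathcal W_k$ consist of the words $w$ with $\mu[w]>0$ and $\Pb(G\mid X_1\ldots X_k=w)\ge1/2$. Their total probability tends to one. Since $|Z_0-z_{X_1\ldots X_k}|\le e^{-T}$ on $G$, Lemma~\ref{l:energy} gives
\begin{align*}
\En(\theta_k^{*s},e^{\chi k})
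&\le4^se^{2\chi k}(\theta^{*s}\times\theta^{*s})\{|x-y|\le(2s+1)e^{-T}\}\\
&\le C4^s(2s+1)^2e^{2\chi k-2T}\|\theta\|^{2s}\le e^{O(\beta)k}.\qedhere
\end{align*}
\end{proof}

\subsection{Estimates for independent blocks}\label{s:blocks}

Suppose that Theorem~\ref{t:gen}(I) fails. The separated parameters in $\mathcal N$ form a Borel set by Lemma~\ref{l:pure}. By Frostman's lemma, a compact subset of it carries a probability measure $\sigma$ such that $\sigma(B)/|B|^\alpha$ is bounded over all intervals $B$, for some $\alpha\in(0,1)$. By Lemma~\ref{l:reg} we can fix a regular $t_0\in\operatorname{supp}\sigma$. Since $\chi<h$, there is an integer $M\ge2$ with
\begin{equation}\label{e:M}
(M-1)h>M\chi.
\end{equation}
On a fixed neighbourhood of $t_0$ we have $|r_a|\ge\rho>0$ and $|r_w'/r_w|\le C|w|$, and $b_w,b_w',b_w''$ are bounded uniformly in $w$.

We choose constants in the following order. First $\beta$ is small, also in terms of $\alpha$. Then $s$ is given by Proposition~\ref{p:flat}, and
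\[
\gamma:=\beta^2/s,\qquad\kappa:=\gamma/M,\qquad\delta:=\beta\kappa^2/10.
\]
Next $\eps>0$ is small in terms of all these. Then $k$ is large, and $\Lambda:=e^{\chi k}$. Finally $J$ is a sufficiently short compact interval centred at $t_0$. Constants in $O(\cdot)$ depend on none of these choices. Constants in $\lesssim$ may depend on all of them and on $\sigma$, but not on the lengths, patterns, weights and test functions below. We replace $\sigma$ by its restriction to $J$, which has mass in $(0,1]$.

We group words by their digit counts, as in \cite{GSSY}. Take the words $w\in\mathcal W_k$ with
\[
\big|\log\mu[w]+hk\big|\le\eps k,\qquad\big|\log|r_w(t_0)|+\chi k\big|<\eps k,
\]
and put two of them in the same group if each letter occurs equally often in both. The groups of probability at least $e^{-\eps k}$ are the \emph{good classes}. Every remaining word of $\A^k$ forms a \emph{bad class} by itself. A word is good or bad according to its class. There are at most $(k+1)^{|\A|}\le e^{\eps k}-1$ good classes, and their total probability is at least $1-\eps/2$. The function $r_w$ is the same for all words in a class. For a good class $\Cl$, $w\in\Cl$ and $t\in J$, we have
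\begin{equation}\label{e:class}
e^{(h-2\eps)k}\le|\Cl|\le e^{(h+\eps)k},\qquad e^{-(\chi+\eps)k}\le|r_w(t)|\le e^{-(\chi-\eps)k}.
\end{equation}

\begin{lemma}\label{l:spec}
Let $\Cl$ be a good class and $f(\eta):=|\Cl|^{-1}\sum_{w\in\Cl}c_we^{i\eta\cdot z_w}$, where $|c_w|\le1$. The set
\[
\{\eta\in\R^2:|\eta|\le\Lambda^{1+\beta},\ |f(\eta)|\ge\tfrac12\Lambda^{-\beta/s}\}
\]
can be covered by $\Lambda^{O(\beta)}$ discs of diameter $1/2$.
\end{lemma}

\begin{proof}
Since $|\Cl|^{-1}\le e^{3\eps k}\mu[w]$, the function $f^s$ is the Fourier transform of a measure dominated by $e^{3\eps sk}\theta_k^{*s}$. As $\eps s\le\beta$, Lemma~\ref{l:energy} and Proposition~\ref{p:flat} give
\[
\int_{|\eta|\le2\Lambda^{1+\beta}}|f|^{2s}\dd\eta\le\Lambda^{O(\beta)}.
\]
Moreover $f$ is $C$-Lipschitz. So around each point of the set there is a disc of radius $\Lambda^{-\beta/s}/C$ on which $|f|\ge\frac14\Lambda^{-\beta/s}$. This disc contributes at least $\Lambda^{-5\beta}$ to the integral. Hence a maximal $1/4$-separated subset has at most $\Lambda^{O(\beta)}$ points.
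\end{proof}

A \emph{pattern} of length $m$ is a sequence of classes $\Cl_1,\ldots,\Cl_m$. Given a pattern, let $W_1,\ldots,W_m$ be independent, with $W_j$ uniform on $\Cl_j$. The functions $R_j:=r_{W_1\ldots W_j}$, with $R_0=1$, are not random. Thus $b_{W_1\ldots W_m}=\sum_jR_{j-1}b_{W_j}$ is a sum of independent terms. If $m\le n$ and at most $2\eps n$ classes are bad, then
\begin{equation}\label{e:R}
|R_j(t)|=\Lambda^{-j+O(\eps)n}\qquad(0\le j\le m,\ t\in J).
\end{equation}
\emph{Weights} are functions $c_j\colon\Cl_j\to\mathbb C$ with $|c_j|\le1$. Given weights, put
\[
\phi_j(\xi,t):=\Ex\big[c_j(W_j)\exp\big(i\xi R_{j-1}(t)b_{W_j}(t)\big)\big].
\]

The next lemma is a counting argument of Erd\H os--Kahane type \cite{E40,Ka}, in which Lemma~\ref{l:spec} replaces approximation by integers. It is essential that $\gamma$ does not depend on $\eps$ or $k$.

\begin{lemma}\label{l:EK}
Fix a pattern of length $m$ and weights. Let $D\subset\{1,\ldots,m\}$ consist of at least $(1-\beta)m$ indices of good classes. Then
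\[
\int\sup_{\Lambda^{(1-\beta)m}\le|\xi|\le\Lambda^{(1+\beta)m}}\ \prod_{j\in D}|\phi_j(\xi,t)|\dd\sigma(t)\lesssim\Lambda^{-\gamma m}.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(\xi,t)$, with $\xi$ in the stated range and $t\in J$, at which the product exceeds $\Lambda^{-\gamma m}$. For such a pair, the set
\[
D':=\{j\in D:|\phi_j(\xi,t)|\ge\Lambda^{-\beta/s}\}
\]
has at least $(1-2\beta)m$ elements. There are at most $2^m\le\Lambda^{\beta m}$ possible sets $D'$. Fix one, and let $\Omega$ be the corresponding set of pairs.

Put $y_j:=\xi R_j(t)$. A \emph{$j$-cell} is a subset of $\Omega$ with a marked point $(\xi^*,t^*)$ such that all its points satisfy
\[
|y_j-y_j^*|\le1,\qquad|y_j^*|\,|t-t^*|\le1.
\]
Since $|y_m|\le\Lambda^{O(\beta)m}$, the set $\Omega$ is covered by $\lesssim\Lambda^{O(\beta)m}$ $m$-cells.

We split a $j$-cell into $(j-1)$-cells. For a point of the cell put
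\[
\eta:=\big(y_{j-1}-y_{j-1}^*,\ y_{j-1}^*(t-t^*)\big).
\]
For $w\in\Cl_j$ we have $y_{j-1}=y_j/r_w(t)$, so the mean value theorem gives $|\eta|\le Ck\max_J|r_w|^{-1}$. Thus $|\eta|\le\Lambda^{O(1)}$ always, and $|\eta|\le\Lambda^{1+\beta}$ if $j\in D'$. The points whose $\eta$ lies in a given disc of diameter $1/2$ form a $(j-1)$-cell, with any of them as marked point. Indeed, two such points $(\xi,t)$ and $(\tilde\xi,\tilde t)$ satisfy
\[
|y_{j-1}-\tilde y_{j-1}|\le\tfrac12,\qquad|\tilde y_{j-1}|\,|t-\tilde t|\le\tfrac12+\Lambda^{O(1)}|J|\le1.
\]
So every $j$-cell splits into at most $\Lambda^{O(1)}$ $(j-1)$-cells.

If $j\in D'$, we can do better. The bounds on $b_w'$ and $b_w''$ give
\[
y_{j-1}b_w(t)=y_{j-1}^*b_w(t^*)+\eta\cdot z_w+O(|\eta|\,|J|),
\]
and the error is at most $\frac12\Lambda^{-\beta/s}$ because $J$ is short. Hence $\eta$ lies in the set of Lemma~\ref{l:spec} for the coefficients $c_w=c_j(w)\exp(iy_{j-1}^*b_w(t^*))$. So the cell splits into at most $\Lambda^{O(\beta)}$ $(j-1)$-cells.

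At most $2\beta m$ indices lie outside $D'$. Therefore all our pairs are covered by $\lesssim\Lambda^{O(\beta)m}$ $0$-cells. In a $0$-cell, $|t-t^*|\le\Lambda^{-(1-\beta)m}$. So the parameters at which the supremum exceeds $\Lambda^{-\gamma m}$ have $\sigma$-measure $\lesssim\Lambda^{(O(\beta)-\alpha)m}\le\Lambda^{-\gamma m}$. The supremum is at most one, and the lemma follows.
\end{proof}

The next lemma combines the omission of every $M$th block, from \cite{Sh14}, with the comparison measure of \cite{JR}. Here we use that $h>\chi$.

\begin{lemma}\label{l:moment}
After restricting $\sigma$ to a set of positive measure, the following holds for all $t\in\operatorname{supp}\sigma$. For every pattern of length $m\le n$ with at most $2\eps n$ bad classes, all weights and all $K\ge1$,
\[
\int_{|\xi|\le K\Lambda^m}\ \prod_{j=1}^m|\phi_j(\xi,t)|^{2-2/M}\dd\xi\lesssim K\Lambda^{O(\eps)n}.
\]
\end{lemma}

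\begin{proof}
Choose a representative word in each class, and let $\vartheta:=(\rho^M/(2|\A|))^k$. We define two probability vectors on $\A^k$. The vector $p$ gives mass $\vartheta$ to each bad word and shares the rest equally among the good words. The vector $p^\circ$ gives mass $\vartheta$ to each word that does not represent a good class, and shares the rest equally among those that do. Then
\[
\tfrac12e^{-(h+\eps)k}\le p\le e^{-(h-2\eps)k}\ \text{ on good words},\qquad
p^\circ\ge\tfrac12e^{-\eps k}\ \text{ on good representatives}.
\]
Fix a residue $i$ modulo $M$. Draw infinitely many independent blocks, the $j$th from $p^\circ$ if $j\equiv i$ and from $p$ otherwise. Let $\tilde\theta_{i,t}$ be the distribution of $b_x(t)$ for the resulting sequence $x$.

Every word $w$ of $M$ blocks has probability at most $|r_w(t)|$. This is clear if a factor $\vartheta$ occurs. Otherwise its probability is at most $e^{-(M-1)(h-2\eps)k}\le e^{-M(\chi+\eps)k}\le|r_w(t)|$, by \eqref{e:M} and \eqref{e:class}. So Lemma~\ref{l:Sh} gives $\tilde\theta_{i,t}(B)\le K_t|B|^{1-\eps}$ for all $i$ and all open intervals $B$. The best constant $K_t$ is lower semicontinuous in $t$. We restrict $\sigma$ to a compact set of positive measure on which $K_t$ is bounded.

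Let $\theta_{i,t}$ be the distribution of $b_{W_1\ldots W_m}(t)$ after each $W_j$ with $j\equiv i$ has been replaced by the representative of its class. Compare the probability of a word in this model with its probability in the previous one. The ratio is at most $2e^{3\eps k}$ for each good block and $1/\vartheta=\Lambda^{O(1)}$ for each bad block, so it is at most $\Lambda^{O(\eps)n}$ in total. Continuing the word changes $b_{W_1\ldots W_m}(t)$ by at most $C|R_m(t)|$. By \eqref{e:R}, it follows that $\theta_{i,t}$ gives mass $\lesssim\Lambda^{-m+O(\eps)n}$ to each interval of length $2\Lambda^{-m}$. Hence $\En(\theta_{i,t},\Lambda^m)\lesssim\Lambda^{O(\eps)n}$.

Up to a factor of modulus one, $\prod_{j\not\equiv i}\phi_j(\cdot,t)$ is the Fourier transform of a measure dominated by $\theta_{i,t}$. By Lemma~\ref{l:energy},
\[
\int_{|\xi|\le K\Lambda^m}\prod_{j\not\equiv i}|\phi_j|^2\dd\xi\lesssim K\Lambda^{O(\eps)n}.
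\]
The geometric mean of these $M$ integrands is $\prod_j|\phi_j|^{2-2/M}$, so H\"older's inequality finishes the proof.
\end{proof}

From now on $\sigma$ denotes this restriction.

\subsection{Decorrelation between parameters}

Fix a real even Schwartz function $\omega$ with $\hat\omega=1$ on $[-1,1]$ and $\hat\omega=0$ outside $[-2,2]$. Put $\omega_N(x):=N\omega(Nx)$.

\begin{proposition}\label{p:decor}
Consider a pattern of length $n$ with at most $2\eps n$ bad classes. Let $g_t(x)$ be real, Borel in $(t,x)$ and continuous in $x$, with $\|g_t\|_\infty\le1$ and $\|g_t\|_2\le1$. Suppose that $\hat g_t$ vanishes outside $\{\Lambda^n\le|\xi|\le2\Lambda^{n+1}\}$. Then
\[
\Ex\Big(\int g_t\big(b_{W_1\ldots W_n}(t)\big)\dd\sigma(t)\Big)^2\lesssim\Lambda^{-2\delta n}.
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put
\[
L:=\lfloor\kappa n\rfloor,\qquad m:=n-L,\qquad l:=\lfloor\beta L/4\rfloor.
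\]
By the choice of $\eps$, every term $O(\eps)n$ below, including $2\eps n$, is at most $\beta l$ in absolute value. Split the sum into two independent parts:
\[
b_{W_1\ldots W_n}(t)=U_t+R_m(t)V_t,\qquad U_t:=b_{W_1\ldots W_m}(t),\qquad V_t:=b_{W_{m+1}\ldots W_n}(t).
\]

\emph{Step 1: the first $m$ blocks are already spread out at scale $\Lambda^{-n}$.}
Let $\theta_t$ be the distribution of $U_t$. Lemma~\ref{l:energy} and Lemma~\ref{l:moment}, with all weights equal to one, give
\[
\En(\theta_t,\Lambda^n)\lesssim\int_{|\xi|\le\Lambda^n}|\hat\theta_t|^2\dd\xi
\lesssim\Lambda^{O(\eps)n}\Big(1+\Lambda^L\sup_{\Lambda^m\le|\xi|\le\Lambda^n}|\hat\theta_t(\xi)|^{2/M}\Big).
\]
We have $n\le(1+\beta)m$ and $L\le2\gamma m/M$. So Lemma~\ref{l:EK} and Jensen's inequality give
\begin{equation}\label{e:head}
\int\En(\theta_t,\Lambda^n)\dd\sigma(t)\lesssim\Lambda^{O(\eps)n}.
\end{equation}

\emph{Step 2: joint Fourier decay for the last $L$ blocks.}
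Put
\[
\Phi_{t,t'}(\xi,\xi'):=\Ex\exp(i\xi V_t+i\xi'V_{t'}).
\]
We claim that there is a function $a\ge0$ with $\int a\dd\sigma\lesssim\Lambda^{-\gamma l}$ such that
\begin{equation}\label{e:tail}
\int\sup_{|\xi|\le\Lambda^{(1+\beta)L}}|\Phi_{t,t'}(\xi,\xi')|\dd\sigma(t)\le a(t')
\quad\text{whenever }\Lambda^{(1-\beta)L}\le|\xi'|\le\Lambda^{(1+\beta)L}.
\end{equation}
Fix $t'$ and $\xi'$. Then $\Phi_{t,t'}(\xi,\xi')=\prod_{j=1}^L\phi_j(\xi,t)$ for the pattern $\Cl_{m+1},\ldots,\Cl_n$, with weights of modulus one that depend only on $(t',\xi')$. Apply Lemma~\ref{l:EK} to the initial segments of this pattern of lengths $l,l+1,\ldots,L$, and sum. This shows that the range $|\xi|\ge\Lambda^l$ contributes $\lesssim\Lambda^{-\gamma l}$ to \eqref{e:tail}.

Now let $|\xi|\le\Lambda^l$. By \eqref{e:R}, removing from $V_t$ all terms after the first $2l$ changes $\xi V_t$ by $\lesssim\Lambda^{-l/2}$. Hence
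\[
|\Phi_{t,t'}(\xi,\xi')|\lesssim\Lambda^{-l/2}+\prod_{j\in D}|\phi_j(\xi',t')|,
\]
where now all weights equal one and $D$ is the set of good indices in $(2l,L]$. As $|D|\ge(1-\beta)L$, Lemma~\ref{l:EK} shows that the supremum of the last product over the allowed $\xi'$ has integral $\lesssim\Lambda^{-\gamma L}$ in $t'$. This proves the claim.

Put $N_t:=2\Lambda^{n+1}|R_m(t)|$ and
\[
Q(t,t'):=\int|\hat g_{t'}(\xi')|^2\int_{|\xi|\le2N_t}\big|\Phi_{t,t'}(\xi,-R_m(t')\xi')\big|^2\dd\xi\dd\xi'.
\]
By \eqref{e:R}, the numbers $N_t$, $2N_t$ and $|R_m(t')\xi'|$, for $\xi'\in\operatorname{supp}\hat g_{t'}$, are all $\Lambda^{L+O(\eps)n}$. In particular they lie between $\Lambda^{(1-\beta)L}$ and $\Lambda^{(1+\beta)L}$. By Lemma~\ref{l:moment}, the inner integral is $\lesssim\Lambda^{O(\eps)n}\sup_{|\xi|\le2N_t}|\Phi_{t,t'}|^{2/M}$. Integrate first in $t$, then in $\xi'$, and then in $t'$. By \eqref{e:tail}, Jensen's inequality and $\|g_{t'}\|_2\le1$, we get
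\begin{equation}\label{e:Q}
\iint Q\dd\sigma\dd\sigma\lesssim\Lambda^{O(\eps)n-2\gamma l/M}.
\end{equation}

\emph{Step 3: the correlation of two parameters.}
Fix $t,t'$, and put
\begin{align*}
\Gamma(t,t')&:=\Ex\big[g_t(U_t+R_m(t)V_t)\,g_{t'}(U_{t'}+R_m(t')V_{t'})\big],\\
F(x,y)&:=\Ex\big[\omega_{N_t}(V_t-x)\,g_{t'}(y+R_m(t')V_{t'})\big].
\end{align*}
Condition on the first $m$ blocks. The function $x\mapsto g_t(U_t+R_m(t)x)$ is bounded by one and is unchanged by convolution with $\omega_{N_t}$. Therefore
\[
|\Gamma(t,t')|=\Big|\Ex\int g_t(U_t+R_m(t)x)F(x,U_{t'})\dd x\Big|\le\int\Ex|F(x,U_{t'})|\dd x.
\]
We have $|V_t|\le C$, so the region $|x|>C+1$ contributes $\lesssim1/N_t$. For the remaining $x$, note that $F(x,\cdot)$ is unchanged by convolution with $\omega_N$, where $N:=2\Lambda^{n+1}$. Thus
\[
\Ex|F(x,U_{t'})|\le\|F(x,\cdot)\|_2\,\big\|\theta_{t'}*|\omega_N|\big\|_2
\lesssim\|F(x,\cdot)\|_2\,\En(\theta_{t'},\Lambda^n)^{1/2}.
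\]
The last bound follows on majorizing $|\omega|$ by a summable combination of indicators of unit intervals. The Fourier transform of $F$ in both variables is
\[
\hat\omega(\xi/N_t)\,\hat g_{t'}(\xi')\,\Phi_{t,t'}(\xi,-R_m(t')\xi'),
\]
so $\|F\|_2^2\lesssim Q(t,t')$. The Cauchy--Schwarz inequality in $x$ now gives
\[
|\Gamma(t,t')|\lesssim\Lambda^{-(1-\beta)L}+\En(\theta_{t'},\Lambda^n)^{1/2}\,Q(t,t')^{1/2}.
\]
The quantity in the proposition is $\iint\Gamma\dd\sigma\dd\sigma$. By \eqref{e:head} and \eqref{e:Q}, it is $\lesssim\Lambda^{O(\eps)n-\gamma l/M}$. Since $\gamma l/M=\beta\kappa^2n/4+O(1)$ and $\eps$ is small, this is $\lesssim\Lambda^{-2\delta n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}(I)}\label{s:end}

Cut $X_1X_2\ldots$ into blocks of length $k$. By the ergodic theorem for the $k$th power of the shift, the frequency of bad blocks converges almost surely. The limit need not be constant, but its mean is at most $\eps/2$. Together with \eqref{e:H}, this gives an event $G$ of positive probability and an integer $n_0$ such that on $G$, for all $n\ge n_0$,
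\begin{equation}\label{e:G}
\text{at most $\eps n$ of the first $n$ blocks are bad},\qquad\mu[X_1\ldots X_{kn}]\le e^{-(h-\eps)kn}.
\end{equation}
Put $\nu_t^G:=\Pb(X(t)\in\cdot\,,G)$ and $\Delta_n:=\omega_{\Lambda^{n+1}}-\omega_{\Lambda^n}$. Let $B$ be a bounded open interval containing the supports of all $\nu_t$, $t\in J$. For $n\ge n_0$ define
\[
g_t:=\Delta_n*\big(1_B\operatorname{sgn}(\nu_t^G*\Delta_n)\big).
\]
Up to a constant factor, these functions satisfy the hypotheses of Proposition~\ref{p:decor}, and
\begin{equation}\label{e:dual}
\int\|\nu_t^G*\Delta_n\|_{L^1(B)}\dd\sigma(t)=\Ex\Big[1_G\int g_t(X(t))\dd\sigma(t)\Big].
\end{equation}
We have $\|g_t'\|_\infty\lesssim\Lambda^n$, and on $G$ we have $|X(t)-b_{X_1\ldots X_{2kn}}(t)|\lesssim\Lambda^{-3n/2}$. So replacing $X(t)$ by $b_{X_1\ldots X_{2kn}}(t)$ changes \eqref{e:dual} by $\lesssim\Lambda^{-n/2}$.

On $G$, the first $2n$ blocks follow a pattern with at most $2\eps n$ bad classes. There are at most $(e|\A|)^{2\eps kn}=\Lambda^{O(\eps)n}$ such patterns. By \eqref{e:class} and \eqref{e:G}, each word $w$ of $2n$ blocks that occurs on $G$ satisfies
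\[
\mu[w]\le\Lambda^{O(\eps)n}\prod_{j=1}^{2n}|\Cl_j|^{-1},
\]
where $\Cl_1,\ldots,\Cl_{2n}$ is its pattern. Therefore \eqref{e:dual} is
\[
\lesssim\Lambda^{-n/2}+\Lambda^{O(\eps)n}\max\ \Ex\Big|\int g_t\big(b_{W_1\ldots W_{2n}}(t)\big)\dd\sigma(t)\Big|,
\]
where the maximum is over these patterns. Condition on $W_{n+1},\ldots,W_{2n}$. This translates each $g_t$ by an amount depending on $t$, which preserves the hypotheses of Proposition~\ref{p:decor}. So each expectation is $\lesssim\Lambda^{-\delta n}$. Since $\eps$ was chosen after $\delta$,
\[
\int\|\nu_t^G*\Delta_n\|_{L^1(B)}\dd\sigma(t)\lesssim\Lambda^{-\delta n/2}.
\]

This is summable in $n$. Hence for $\sigma$-almost every $t$ the functions $\nu_t^G*\omega_{\Lambda^n}$ converge in $L^1(B)$. They converge weakly to $\nu_t^G$, so $\nu_t^G$ is absolutely continuous. As $0\ne\nu_t^G\le\nu_t$, Lemma~\ref{l:pure} shows that $\nu_t$ is absolutely continuous. This contradicts $\operatorname{supp}\sigma\subset\mathcal N$.\qed

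\subsection{Proofs of Theorems~\ref{t:gen}(II), \ref{t:main} and \ref{t:dec}, and of Corollary~\ref{c:sum}}\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{t:gen}(II)]
We first show, following Hochman \cite{Ho}, that the non-separated parameters have dimension zero. Let $J$ be a short compact interval around any point of $I$, with $|r_a|\ge\rho>0$ on $J$. The functions $b_x-b_y$, with $x,y\in\A^{\mathbb N}$ and $x_1\ne y_1$, form a compact family of non-zero holomorphic functions on a disc containing $J$. Factoring out their zeros near $J$, whose number is bounded, we find $K$ and $C$ with the following property. For each member $f$ and each $\varrho>0$, the set $\{t\in J:|f(t)|<\varrho\}$ is covered by $K$ intervals of length $C\varrho^{1/K}$.

Fix an infinite word $z$, and suppose that $t\in J$ is not separated. For each $c>0$ and all large $n$ there are distinct $u,v\in\A^n$ with $|b_{uz}(t)-b_{vz}(t)|<c^n$. Removing the common prefix of $u$ and $v$ shows that $t$ lies in one of $K|\A|^{2n}$ intervals of length $C(c/\rho)^{n/K}$. Letting $c\to0$ gives dimension zero.

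By part (I), it remains to show that the process is not flat if $\chi(t)<h$ for some $t$. Choose $J$ around this $t$ and a number $h'$ with $\Ex\max_J(-\log|r_{X_1}|)<h'<h$. Call $w\in\A^n$ typical if $\min_J|r_w|\ge e^{-h'n}$. Then $X_1\ldots X_n$ is typical with probability tending to one. By the compactness above, there is $c>0$ such that $\sup_J|b_x-b_y|\ge ce^{-h'n}$ whenever $x$ and $y$ begin with distinct typical words of length $n$. A bounded segment of a line contains $O(e^{h'n})$ functions that are this far apart. So if the process were flat, then given the past only $O(e^{h'n})$ typical words could occur. The conditional Shannon entropy of $X_1\ldots X_n$ given $\F_0$ would then be at most $h'n+o(n)$. But this entropy equals $hn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Distinct digit sequences give distinct power series, so (II) follows from Theorem~\ref{t:gen}(II).

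For (I), consider any stationary process and let $h'<\log(1/\lambda)$. At most $e^{h'n}$ words of length $n$ satisfy $\mu[w]\ge e^{-h'n}$. The sums \eqref{e:X} that begin with these words form a compact set $K_n$ of Lebesgue measure $O(e^{h'n}\lambda^n)$. On $\{H<h'\}$, the point $X(\lambda)$ almost surely lies in the null set $\liminf_nK_n$. Letting $h'\uparrow\log(1/\lambda)$, we conclude that
\begin{equation}\label{e:sing}
\Pb\big(X(\lambda)\in\cdot\,,\ H<\log(1/\lambda)\big)\quad\text{is singular}.
\end{equation}
This contains (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
Call a pair, consisting of an ergodic law for the digits and a parameter $\lambda$, exceptional if the entropy exceeds $\log(1/\lambda)$ and the distribution of \eqref{e:X} is singular. The exceptional pairs form a Borel set, by the argument of Lemma~\ref{l:pure}. Let $\mathcal N'$ be the Borel set of $\lambda$ that are exceptional for a set of ergodic components of positive probability. If $\mathcal N'$ had positive dimension, it would carry a Frostman measure $\sigma$. By Theorem~\ref{t:main}, the exceptional parameters of each component are $\sigma$-null, and Fubini's theorem gives a contradiction.

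Discard $\mathcal N'$, the algebraic numbers, and the countably many $\lambda$ with $\Pb(H=\log(1/\lambda))>0$. For the remaining $\lambda$, the three measures in the theorem add up to $\nu_\lambda$. The first is a mixture of absolutely continuous measures. The second is discrete, since there are countably many periodic sequences. The third is singular by \eqref{e:sing}, and it remains to show that it has no atoms.

Fix $y\in\R$. By Poincar\'e recurrence, almost surely on $\{X(\lambda)=y\}$ there are infinitely many $n$ with $\sum_{j\ge1}X_{n+j}\lambda^j=y$. For each of them,
\[
y=(1-\lambda^n)^{-1}\sum_{j=1}^nX_j\lambda^j.
\]
As $\lambda$ is transcendental, the rational functions on the right coincide for all these $n$. So their coefficient sequences, the periodic repetitions of $X_1\ldots X_n$, coincide. Letting $n\to\infty$ shows that $\mathrm{Per}$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sum}]
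Take $\A=\{0,\ldots,q-1\}^2$, $r_{(i,j)}=1/q$ and $b_{(i,j)}(t)=(i+tj)/q$. Then $X(t)=Y+t\tilde Y$ and $\chi=\log q$. If the process were flat, then given the past, $(Y,\tilde Y)$ would lie on a line. A line meets $O(q^n)$ of the closed $q$-adic squares of side $q^{-n}$ in $[0,1]^2$. As above, this would force $h\le\log q$.

For distinct $u,v\in\A^n$ we have $b_u(t)-b_v(t)=q^{-n}(a+ta')$, where $a,a'$ are integers of modulus less than $q^n$, not both zero. So every irrational $t$ that is not a Liouville number is separated. The Liouville numbers have dimension zero, and Theorem~\ref{t:gen}(I) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

We insert a sparse set of check digits into a sequence of fair coin tosses. For $\lambda<1/2$, every binary process has singular $\nu_\lambda$. So we may assume that $S\subset[1/2,1)$, and we enlarge $S$ to be dense there. By Lemma~\ref{l:pure}, it is enough to obtain singularity on $S$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

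\emph{One parameter and one scale.}
Fix $\lambda\in[1/2,1)$ and a large integer $N$. By Dirichlet's theorem there is an integer $\xi\ge1$ with
\[
\|\xi\lambda^{-j}\|\le N^{-3}\qquad(0\le j<N).
\]
Choose an integer $D\ge0$ with $1\le\xi\lambda^D<2$, and let $\ell$ be the least integer with $2\lambda^{\ell+1}/(1-\lambda)\le N^{-3}$. Then $\ell=O_\lambda(\log N)$. For a binary sequence $x$ put $y_m:=\sum_{n\ge1}x_{m+n}\lambda^n$, and call $\{m+D+1,\ldots,m+D+\ell\}$ the \emph{window} of $m$.

Given $x_{m+1},\ldots,x_{m+D}$, choose $z\in[0,1]$ so that $\xi\sum_{n=1}^Dx_{m+n}\lambda^n+\xi\lambda^Dz$ is an integer. Since $\lambda\ge1/2$, we can write $z=\sum_{n\ge1}z_n\lambda^n$ with $z_n\in\{0,1\}$. Filling the window of $m$ with $z_1,\ldots,z_\ell$ ensures that
\begin{equation}\label{e:check}
\|\xi y_m\|\le N^{-3},
\end{equation}
whatever the later digits are. For $0\le j<N$ and $j\le m$,
\[
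\xi\lambda^{-j}y_{m-j}=\sum_{n=1}^jx_{m-j+n}\,\xi\lambda^{n-j}+\xi y_m.
\]
So \eqref{e:check} places all these $y_{m-j}$ in the compact set
\[
K:=\big\{y\in[0,(1-\lambda)^{-1}]:\|\xi\lambda^{-j}y\|\le N^{-2}\text{ for some }0\le j<N\big\},
\]
which has Lebesgue measure $O_\lambda(1/N)$.

\emph{All parameters and scales.}
Let $\lambda_1,\lambda_2,\ldots$ list each element of $S$ infinitely often. Fix $\eps\in(0,1/2)$ with $(1-\eps)\log2>h_0$. Carry out the construction above for $\lambda_i$ and $N_i$. Choose $N_i$ so large that $\ell_i$ increases with $i$, that $\ell_i/N_i\le\eps2^{-i}$, and that $|K_i|\le2^{-i}$.

Choose independent uniform residues modulo the $N_i$. The \emph{markers} of level $i$ are the integers $m\ge0$ in the chosen residue class modulo $N_i$. Call the window of a marker \emph{active} if it meets no window of a marker of higher level. Active windows are pairwise disjoint. Generate a sequence $x$ from left to right, filling each active window as above and tossing an independent fair coin at every other position.

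A given position lies in some window with probability at most $\sum_i\ell_i/N_i\le\eps$. Conditioning on the residues shows that $x_1\ldots x_n$ has Shannon entropy at least $(1-\eps)n\log2$. For a fixed $m\ge0$, the window of the first marker of level $i$ in $[m,\infty)$ fails to be active with probability at most $\sum_{j>i}2\ell_j/N_j\le2^{-i}$. Hence
\begin{equation}\label{e:K}
\Pb\Big(\sum_{n\ge1}x_{m+n}\lambda_i^n\in K_i\Big)\ge1-2^{-i}\qquad(m\ge0,\ i\ge1).
\end{equation}

Average the laws of the first $n$ shifts of $x$, and take a weak limit point as $n\to\infty$. This is the law of a stationary process $\{X_n\}_{n\ge1}$. By subadditivity and concavity of Shannon entropy, its entropy is at least $(1-\eps)\log2$. Since $K_i$ is closed, \eqref{e:K} gives $\Pb(X(\lambda_i)\in K_i)\ge1-2^{-i}$. By the Borel--Cantelli lemma, almost surely $X(\lambda)$ lies in the Lebesgue null set $\limsup_iK_i$ for every $\lambda\in S$. The same holds for almost every ergodic component. Entropy is the average of the entropies of the components, so one such component has entropy greater than $h_0$.\qed

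\end{document}
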